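\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\mov}{mov}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Multiples of ample divisors on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the ample divisors on a fixed rational surface have an effective or moving multiple of bounded order. On the blowup of the plane at $r$ very general points, we prove that they do if and only if $r\leq 9$. This settles, for these surfaces, a question of Ciliberto, Knutsen, Lesieutre, Lozovanu, Miranda, Mustopa and Testa, without assuming the SHGH conjecture. The main step is an additive improvement of Nagata's inequality for curves that move. We also construct a rational surface on which no bounded multiple works even for smooth irreducible curves of self-intersection one.
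\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
If $D$ is an ample divisor on a curve of genus $g$, then $(g+1)D$ moves in a pencil, so a single multiple works for every $D$. On a surface, the multiple supplied by Riemann--Roch depends on $D$. An example of Koll\'ar \cite[Example 1.5.7]{Laz} shows that such a dependence is unavoidable if the multiple is to be very ample. Ciliberto, Knutsen, Lesieutre, Lozovanu, Miranda, Mustopa and Testa \cite{CKL} ask about the much weaker requirement that the multiple be effective or move. They give evidence that the answer should be negative in general. For very general blowups of the plane, the evidence rests on the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture. Here we answer the question for these surfaces unconditionally.

We work over $\CC$. For a big divisor $D$ on a smooth projective surface, put
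\[
\eff(D)=\min\{j\geq 1: h^0(jD)\geq 1\},\qquad \mov(D)=\min\{j\geq 1:h^0(jD)\geq 2\}.
\]

\begin{question}\label{q:main}
Let $X$ be a smooth rational surface. Are $\eff(D)$ and $\mov(D)$ bounded as $D$ ranges over the ample divisors on $X$? Is $\mov(C)$ bounded as $C$ ranges over the irreducible curves with $C^2>0$?
\end{question}

We first record what Riemann--Roch gives. We then state two negative answers, each of which shows that the Riemann--Roch bound has the right order of magnitude.

\subsection{The Riemann--Roch bound}
Let $X_r$ be the blowup of $\PP^2$ at $r$ very general points. Write $H$ for the class of a line, $E_1,\ldots,E_r$ for the exceptional curves, $E$ for their sum, and $K$ for the canonical class.

\begin{proposition*}[\ref{prop:RR}]
Let $D$ be a big and nef divisor on a smooth rational surface. Then $h^0(jD)\geq 2$ for every positive integer $j$ with
\begin{equation}\label{eq:RR}\tag{$\ast$}
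j>\frac{K\cdot D}{D^2}.
\end{equation}
In particular, $\mov(D)=1$ if the surface is $X_r$ with $r\leq 9$.
\end{proposition*}

On $X_{10}$ the right side of (\ref{eq:RR}) is unbounded. To see this, define
\[
D_k=d_kH-m_kE,\qquad\text{where}\quad d_k+m_k\sqrt{10}=(19+6\sqrt{10})^k\quad (k\geq 1).
\]
Then $D_k^2=1$ and $K\cdot D_k\to\infty$. These divisors are ample by Nagata's conjecture, which was recently proved by OpenAI \cite{OAI1}. However, Nagata's inequality holds for all multiples of $D_k$, so it does not restrict their sections. Ciliberto and Miranda \cite{CM} compute $h^0(dH-mE)$ on $X_{10}$ when $d/m\geq 174/55$, but $D_k$ lies outside that range for every $k\geq 2$.

\subsection{Very general blowups of the plane}
Our first main theorem says that uniformity fails as soon as there are ten points.

\begin{theorem*}[\ref{thm:main}]
\leavevmode
\begin{enumerate}
\item On $X_{10}$ we have
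\[
\tfrac{1}{15}\,K\cdot D_k\leq \mov(D_k)\leq K\cdot D_k+1
\]
for all $k$, and the sequence $\eff(D_k)$ is unbounded.
\item Each of $\eff$ and $\mov$ is bounded on the ample divisors of $X_r$ if and only if $r\leq 9$.
\end{enumerate}
\end{theorem*}

It follows that every smooth projective surface has a blowup on which $\eff$ is unbounded on ample divisors (Corollary \ref{cor:any}). The theorem is deduced from the following strengthening of Nagata's inequality.

\begin{theorem*}[\ref{thm:gap}]
Let $r\geq 10$ be a nonsquare, and let $D=dH-mE$ on $X_r$, with $d,m\geq 1$. Suppose that $h^0(D)\geq 2$, or that $r\geq 12$ and $h^0(D)\geq 1$. Then
\[
d\sqrt r\geq rm+\frac13-\frac1{\sqrt r}\qquad\text{and}\qquad D^2\geq \frac{2}{3r}\,K\cdot D.
\]
\end{theorem*}

The proof uses OpenAI's degeneration of plane curves to Laurent polynomials supported in a triangle \cite{OAI1,OAI2,OAI3}. Accounts of that method are given by Tevelev \cite{Tev}, Ito \cite{Ito}, and Laface and Ugaglia \cite{LU}. Our addition is arithmetic. When the sides of the triangle have slopes exactly $3\sqrt r-9$ and $3\sqrt r$, an integrality argument saves a fixed positive amount in the length of every row but one (Lemma \ref{lem:arith}). The exceptional row contributes at most one section. For ten points, we remove that section for infinitely many $k$ by using the linear recurrence satisfied by the $D_k$.

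\begin{example}
The ample divisor $D_3=27379H-8658E$ has $K\cdot D_3=4443$. Its first $296$ multiples do not move, while $4444D_3$ does.
\end{example}

\subsection{Smooth curves}
The divisors above are not represented by irreducible curves in general. Indeed, the SHGH conjecture predicts that $C^2\geq K\cdot C$ for every irreducible curve on $X_r$, and then (\ref{eq:RR}) gives $\mov(C)\leq 2$ whenever $C^2>0$. Our second main theorem shows that special rational surfaces behave differently.

\begin{theorem*}[\ref{thm:curves}]
There is a smooth rational surface containing smooth irreducible curves $C_n$ of genus $g_n\to\infty$ such that $C_n^2=1$ and
\[
\tfrac12(g_n+1)\leq \mov(C_n)\leq 2g_n-2.
\]
\end{theorem*}

As in Koll\'ar's example, we take a double cover of a surface with infinitely many automorphisms, so that all sections of small multiples come from downstairs. We then blow up only one of the two points over each of three general points. This makes the small multiples rigid while keeping the self-intersection positive.

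\begin{remark}
We do not obtain the exact values predicted by SHGH, which are $\eff(D_k)=K\cdot D_k$ and $\mov(D_k)=K\cdot D_k+1$. We determine $\mov(D_k)$ up to a factor of about $15$. For $\eff(D_k)$ we prove only unboundedness.
\end{remark}

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects background on ampleness and on degenerations of linear systems. The bound (\ref{eq:RR}) is proved in \S\ref{sec:RR}. Sections \ref{sec:general} and \ref{sec:curves} prove the two main theorems, and are independent of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ample divisors on blowups}
A property holds at a \emph{very general} point if it holds off a countable union of proper closed subvarieties. We use the Nakai--Moishezon criterion and the Zariski openness of ampleness in families, for which see \cite[\S1.2]{Laz}. We also need the next two results.

\begin{theorem}[{Nagata's conjecture \cite{OAI1}; see also \cite[Theorem 1.2]{Ito}}]\label{thm:nagata}
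For $r\geq 10$, the real class $N=\sqrt r\,H-E$ has positive degree on every irreducible curve in $X_r$.
\end{theorem}

\begin{theorem}[Ein--Lazarsfeld \cite{EL}]\label{thm:EL}
Let $D$ be an ample divisor on a smooth projective surface. Let $\beta$ be the blowup of a very general point, with exceptional curve $G$. Then $\beta^*D-G$ is nef.
\end{theorem}

\subsection{Degenerations of linear systems}\label{ss:degen}
Fix positive integers $r$ and $\mu$. Let $V$ be a finite-dimensional space of holomorphic functions on a connected open set $U\subset\CC^2$. Given $r$ distinct points of $U$, consider the subspace of functions in $V$ that vanish to order at least $\mu$ at each of them. Let $\delta(V)$ be the least dimension of this subspace over all choices of the points.

The subspace is the kernel of a matrix of derivatives. So the minimum is attained off a proper analytic subset of the configuration space, which is connected. In particular, $\delta(V)$ does not change if we shrink $U$. If $V$ consists of the polynomials of degree at most $d$, then
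\[
\delta(V)=h^0(X_r,dH-\mu E).
\]

For a finite set $S\subset\Z^2$, let $M(S)$ be the span of the Laurent monomials with exponents in $S$, and put $\delta(S)=\delta(M(S))$. Enlarging $S$ cannot decrease $\delta(S)$. Translations and elements of $\mathrm{GL}_2(\Z)$ preserve $\delta(S)$, since they correspond to multiplication by a unit and to automorphisms of $(\CC^*)^2$.

We will use the following form of semicontinuity. Suppose that a basis of $V_t$ converges to a basis of $V_0$ as $t\to 0$, uniformly near a configuration that computes $\delta(V_0)$. Then $\delta(V_t)\leq\delta(V_0)$ for small $t$, since a nonzero minor of the matrix of derivatives remains nonzero.

The next two lemmas are the degenerations of \cite{OAI2,OAI3}, stated in the form that we need; compare \cite[\S1]{LU}.

\begin{lemma}[Initial terms]\label{lem:initial}
Let $z_1,z_2$ be holomorphic coordinates centered at a point of $U$. Let $\lambda(u)=\lambda_1u_1+\lambda_2u_2$, where $\lambda_1,\lambda_2>0$ have irrational ratio. For $0\neq f\in V$, let $\ini(f)$ be the exponent that minimizes $\lambda$ in the power series of $f$. If $S=\{\ini(f):0\neq f\in V\}$, then $\delta(V)\leq \delta(S)$.
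\end{lemma}
\begin{proof}
Gaussian elimination gives a basis $(f_u)_{u\in S}$ of $V$ in which $f_u$ is $z^u$ plus terms of larger weight. As $t\to0^+$, the function $t^{-\lambda(u)}f_u(t^{\lambda_1}z_1,t^{\lambda_2}z_2)$ converges to $z^u$ uniformly on compact sets. Changing coordinates does not affect $\delta$, so semicontinuity applies.
\end{proof}

If $S\subset\Z^2$ has $n_k$ elements with first coordinate $k$, its \emph{compression} is
\[
S^{\downarrow}=\{(k,s)\in\Z^2:0\leq s<n_k\}.
\]

\begin{lemma}[Compression]\label{lem:compress}
We have $\delta(S)\leq\delta(S^\downarrow)$.
\end{lemma}
\begin{proof}
Write $M(S)=\bigoplus_k x^kW_k$, where $W_k$ is spanned by $n_k$ distinct powers of $y$. Evaluating the operators $(y\,d/dy)^s$, for $0\leq s<n_k$, on these powers at $y=1$ gives an invertible Vandermonde matrix. Hence $W_k$ has a basis
\[
P_{k,s}=(y-1)^s+O\big((y-1)^{s+1}\big),\qquad 0\leq s<n_k.
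\]
As $t\to 0$, the function $t^{-s}x^kP_{k,s}(1+ty)$ converges to $x^ky^s$, and semicontinuity applies again.
\end{proof}

\section{The Riemann--Roch bound}\label{sec:RR}
This section proves the upper bound against which our examples are measured.

\begin{proposition}\label{prop:RR}
Let $D$ be a big and nef divisor on a smooth rational surface. Then $h^0(jD)\geq 2$ for every positive integer $j>K\cdot D/D^2$. In particular, $\mov(D)=1$ if the surface is $X_r$ with $r\leq 9$.
\end{proposition}
\begin{proof}
If $K-jD$ were effective then $K$ would be big, which is impossible on a rational surface. So $h^2(jD)=0$, and
\[
h^0(jD)\geq\chi(jD)=1+\tfrac j2\,(jD^2-K\cdot D)>1.
\]
For $r\leq 9$ there is a cubic through the $r$ points. Thus $-K$ is effective and $K\cdot D\leq 0$.
\end{proof}

\section{Very general blowups of the plane}\label{sec:general}
We first prove the strengthened Nagata inequality, and then apply it to the divisors $D_k$.

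\begin{theorem}\label{thm:gap}
Let $r\geq 10$ be a nonsquare, and let $D=dH-mE$ on $X_r$, with $d,m\geq 1$. Suppose that $h^0(D)\geq 2$, or that $r\geq 12$ and $h^0(D)\geq 1$. Then
\[
d\sqrt r\geq rm+\frac13-\frac1{\sqrt r}\qquad\text{and}\qquad D^2\geq \frac{2}{3r}\,K\cdot D.
\]
\end{theorem}

Fix a nonsquare $r\geq10$, and set
\[
\sigma=3\sqrt r,\qquad \alpha=\sigma-9,\qquad \gamma=\frac\alpha\sigma=1-\frac3{\sqrt r}.
\]
Then $\alpha$ is positive and irrational, $0<\gamma<1$, and $\alpha\sigma=9(r-\sigma)$. The next lemma is the source of the improvement. For real $e$ and $k$, its conclusion would hold only with $0$ in place of $\gamma$.

\begin{lemma}\label{lem:arith}
Let $s\geq 1$, $e$ and $k$ be integers with $\alpha(e+s)\leq k\leq \sigma e$. Then
\[
k\geq (r-\sigma)s+\gamma.
\]
\end{lemma}
\begin{proof}
Put
\[
u=k-\alpha(e+s)\geq 0,\qquad v=\sigma e-k\geq 0,\qquad w=k-(r-\sigma)s.
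\]
Using $\sigma-\alpha=9$ and $\alpha\sigma=9(r-\sigma)$, we find
\[
u+v=9e-\alpha s,\qquad 9w=\sigma u+\alpha v,\qquad u+v+w=k+9e-(r-9)s.
\]
Since $\alpha s$ is irrational, the first identity gives $u+v>0$. The second gives $9w\geq\alpha(u+v)>0$. By the third, the positive number $u+v+w$ is an integer. Therefore
\[
1\leq u+v+w\leq \left(\frac9\alpha+1\right)w=\frac w\gamma.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:one}
Let $c$ and $\mu$ be positive integers with $\sigma c<r\mu+\gamma$. Then $h^0(X_r,3cH-\mu E)\leq 1$. If $r\geq 12$, then $h^0(X_r,3cH-\mu E)=0$.
\end{proposition}
\begin{proof}
Let $V$ be the space of polynomials of degree at most $3c$ on $\CC^2$. We must bound $\delta(V)$. Steps 1 and 2 carry out OpenAI's reduction to a triangle, following \cite{Ito,LU}. The use of variable weights at a node goes back to \cite{CFK}.

\emph{Step 1: Degeneration at the node of a cubic.} Let $\nu=\lceil\alpha\rceil$, and put
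\[
b=\frac{\nu-\alpha}3,\qquad a=3-b,\qquad \lambda(u)=\frac{u_1}a+\frac{u_2}b.
\]
Then $0<b<\frac13$ and $a/b$ is irrational. In particular $\lambda(1,1)>3$. The irreducible cubic $g=x_2^2-x_1^2(1+x_1)$ factors near the origin as $g=z_1z_2$, where
\[
z_1=x_2-x_1\sqrt{1+x_1},\qquad z_2=x_2+x_1\sqrt{1+x_1}
\]
are local coordinates. We take initial exponents with respect to $z_1,z_2$ and $\lambda$.

Let $0\neq f\in V$. Write $f=g^jf_0$ with $g\nmid f_0$, so that $\deg f_0\leq 3(c-j)$. Let $p$ and $q$ be the orders of $f_0$ along the branches $z_2=0$ and $z_1=0$. B\'ezout's theorem gives
\[
p+q\leq 9(c-j)=3(a+b)(c-j).
\]
Hence $p/a\leq 3(c-j)$ or $q/b\leq 3(c-j)$. Both $z_1^p$ and $z_2^q$ occur in $f_0$, so $\lambda(\ini(f_0))\leq 3(c-j)$.

Every $u\in\Z_{\geq0}^2$ is determined by the two integers $k=u_1-u_2$ and $i=\min(u_1,u_2)$. For $u=\ini(f)=(j,j)+\ini(f_0)$ we have $i\geq j$, and
\[
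\lambda(u-(i,i))=\lambda(\ini(f_0))-(i-j)\lambda(1,1)\leq 3(c-i).
\]
The vector $u-(i,i)$ is $(k,0)$ if $k\geq 0$ and $(0,-k)$ if $k\leq 0$. Thus $(k,i)$ lies in
\[
T'=\{(k,i)\in\Z^2: 0\leq i\leq c,\ -3b(c-i)\leq k\leq 3a(c-i)\}.
\]
Let $Q$ be the set of all $u\in\Z^2_{\geq 0}$ whose pair $(k,i)$ lies in $T'$. By Lemma \ref{lem:initial}, $\delta(V)\leq\delta(Q)$.

\emph{Step 2: Passage to a triangle.} Apply the unimodular map $u\mapsto(u_1-u_2,u_2)$ to $Q$, and then compress. For fixed $k$, the values of $i$ occurring in $T'$ form an initial segment of $\Z_{\geq0}$, so the result is exactly $T'$. Next apply the affine unimodular map
\[
(k,i)\mapsto(k+\nu(c-i),\,c-i).
\]
Since $\nu-3b=\alpha$ and $\nu+3a=\sigma$, it takes $T'$ to
\[
T=\{(k,e)\in\Z^2:0\leq e\leq c,\ \alpha e\leq k\leq\sigma e\}.
\]
Two applications of Lemma \ref{lem:compress} give $\delta(V)\leq\delta(T)\leq\delta(T^\downarrow)$.

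\emph{Step 3: The rows of $T^\downarrow$.} For $s\geq0$, let $I_s=\{k:(k,s)\in T^\downarrow\}$. Suppose $k\in I_s$. Then there is an integer $e$ such that $(k,e),\ldots,(k,e+s)$ all lie in $T$. Therefore
\[
\alpha(e+s)\leq k\leq\sigma e\leq\sigma(c-s).
\]
For $s\geq 1$, Lemma \ref{lem:arith} now shows that $I_s$ is contained in the interval
\[
[\,(r-\sigma)s+\gamma,\ \sigma(c-s)\,].
\]
By the hypothesis on $c$ and $\mu$,
\begin{equation}\label{eq:rows}
k'-k\leq \sigma c-rs-\gamma<r(\mu-s)\qquad\text{for all }k,k'\in I_s,\ s\geq 1.
\end{equation}
Taking $k=k'$ shows that $I_s$ is empty for $s\geq\mu$. For $s=0$, the inequality $\sigma c<r\mu+1$ gives $I_0\subset[0,r\mu]$.

\emph{Step 4: Points on a line.} The space $M(T^\downarrow)$ consists of polynomials
\[
F=\sum_{s=0}^{\mu-1}y^sG_s(x),
\]
where $G_s$ has exponents in $I_s$. We bound $\delta(T^\downarrow)$ using the points $(1,0),\ldots,(r,0)$. Put $P=(x-1)\cdots(x-r)$. If $F$ vanishes to order $\mu$ at these points, then $P^{\mu-s}$ divides $G_s$ for each $s$.

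For $s\geq 1$, the bound (\ref{eq:rows}) says that $G_s$ is a power of $x$ times a polynomial of degree less than $r(\mu-s)$. Since $P(0)\neq 0$, this forces $G_s=0$. Finally $\deg G_0\leq r\mu$, so $G_0$ is a scalar multiple of $P^\mu$. Thus $\delta(T^\downarrow)\leq1$.

If $r\geq12$, then $\alpha>1$, and so $1\notin I_0$. The coefficient of $x$ in $P^\mu$ is nonzero, so in this case $G_0=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We have $h^0(3D)\geq h^0(D)$. So Proposition \ref{prop:one}, applied with $c=d$ and $\mu=3m$, shows that $\sigma d\geq 3rm+\gamma$. Dividing by $3$ gives the first inequality, $d\sqrt r-rm\geq\gamma/3$. It follows that
\[
D^2=\frac1r\,(d\sqrt r-rm)(d\sqrt r+rm)\geq\frac{2m\gamma}3.
\]
On the other hand,
\[
K\cdot D=rm-3d\leq rm-3m\sqrt r=rm\gamma.
\]
Comparing these gives the second inequality.
\end{proof}

We can now prove the first main theorem. Recall that $D_k=d_kH-m_kE$ on $X_{10}$, where $d_k+m_k\sqrt{10}=(19+6\sqrt{10})^k$.

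\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item The divisors $D_k$ on $X_{10}$ are ample and satisfy
\[
\tfrac{1}{15}\,K\cdot D_k\leq \mov(D_k)\leq K\cdot D_k+1.
\]
The sequence $\eff(D_k)$ is unbounded.
\item Each of $\eff$ and $\mov$ is bounded on the ample divisors of $X_r$ if and only if $r\leq 9$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: Numerical properties of $D_k$.} The number $19+6\sqrt{10}$ has norm $1$ and trace $38$. Hence
\[
D_k^2=1,\qquad D_{k+1}+D_{k-1}=38D_k\quad(k\geq 2).
\]
Put $\epsilon_k=d_k-m_k\sqrt{10}=(19+6\sqrt{10})^{-k}$ and $N=\sqrt{10}\,H-E$. Then $D_k=m_kN+\epsilon_kH$. By Theorem \ref{thm:nagata}, $D_k$ has positive degree on every curve, so it is ample by the Nakai--Moishezon criterion. We also have
\[
N\cdot D_k=\sqrt{10}\,\epsilon_k\to0,\qquad K\cdot D_k=(10-3\sqrt{10})m_k-3\epsilon_k\to\infty,
\]
and $K\cdot D_k>0$ for all $k$.

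\emph{Step 2: Moving multiples.} The upper bound for $\mov(D_k)$ is Proposition \ref{prop:RR}. If $h^0(jD_k)\geq2$, then Theorem \ref{thm:gap} gives $j^2\geq\frac{j}{15}K\cdot D_k$. This is the lower bound.

\emph{Step 3: Effective multiples.} Suppose that $\eff(D_k)\leq n$ for all $k$. Put $l=n!$, and choose effective divisors $Z_k\in|lD_k|$. By Step 2 there is $k_0\geq 2$ such that $|38lD_k|$ has only one member for all $k\geq k_0$. For these $k$ we get an equality of divisors
\[
Z_{k+1}+Z_{k-1}=38Z_k.
\]
So the support of $Z_{k+1}$ is contained in that of $Z_k$. By induction, every $Z_k$ with $k\geq k_0$ is supported on the finitely many components of $Z_{k_0}$. By Theorem \ref{thm:nagata}, $N$ has positive degree on each of these components. Since $Z_k\neq0$, the numbers $N\cdot Z_k$ are bounded below by a positive constant. But $N\cdot Z_k=l\,N\cdot D_k\to0$, a contradiction. This proves (1).

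\emph{Step 4: Other numbers of points.} The case $r\leq9$ of (2) is Proposition \ref{prop:RR}. Since $\eff\leq\mov$, it remains to show that $\eff$ is unbounded on the ample divisors of $X_r$ for $r\geq11$. Pull $D_k$ back along $X_r\to X_{10}$, and put
\[
A_k=D_k+\sum_{i=11}^r(D_k-E_i)=(r-9)D_k-\sum_{i=11}^rE_i.
\]
First choose the last $r-10$ points very general on a fixed $X_{10}$. Each $D_k-E_i$ is then nef by Theorem \ref{thm:EL}. Therefore $A_k^2\geq D_k^2>0$, and $A_k$ has positive degree on every curve that is not contracted in $X_{10}$. Also $A_k\cdot E_i=1$ for $i\geq11$. So $A_k$ is ample for this configuration. By openness of ampleness, all the $A_k$ are ample for a very general configuration.

If $jA_k$ is effective, then so is its pushforward $j(r-9)D_k$. Hence $\eff(A_k)\geq\eff(D_k)/(r-9)$, which is unbounded.
\end{proof}

\begin{corollary}\label{cor:any}
Every smooth projective surface $S$ has a blowup at finitely many distinct points on which $\eff$ is unbounded on ample divisors.
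\end{corollary}
\begin{proof}
Choose a finite morphism $S\to\PP^2$, say of degree $t$. Ten very general points avoid its branch locus. The blowup of $S$ at their $10t$ preimages therefore has a finite morphism $f$ of degree $t$ to $X_{10}$. The divisors $f^*D_k$ are ample, and pushing forward shows that $\eff(f^*D_k)\geq\eff(D_k)/t$.
\end{proof}

\section{Smooth curves}\label{sec:curves}
In this section we answer the second half of Question \ref{q:main}.

\begin{theorem}\label{thm:curves}
There is a smooth rational surface containing smooth irreducible curves $C_n$ of genus $g_n\to\infty$ such that $C_n^2=1$ and
\[
\tfrac12(g_n+1)\leq \mov(C_n)\leq 2g_n-2.
\]
\end{theorem}

Let $Y$ be the blowup of $\PP^2$ at the nine base points of a general pencil of cubics. It is a relatively minimal elliptic surface whose Mordell--Weil group has rank $8$, and the exceptional curves $E_i$ are sections. Translation by a section of infinite order is an automorphism $\tau$ of $Y$. Put
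\[
F=H-E_1,\qquad L=2H-E_1-E_2,\qquad L_n=(\tau^n)^*L,\qquad a_n=F\cdot L_n.
\]
The pencil $|F|$ is base point free, and its general member is a smooth rational curve. The system $|L|$ defines a birational morphism from $Y$ onto a smooth quadric in $\PP^3$. The same is therefore true of every $|L_n|$. In particular, $L_n$ is nef and $L_n^2=2$.

\begin{lemma}\label{lem:growth}
We have $a_n\to\infty$.
\end{lemma}
\begin{proof}
The class $B=F-K_Y$ has $B^2=4$, and $B\cdot L_n=a_n+4$. By the Hodge index theorem, only finitely many classes of square $2$ have a given intersection number with $B$. Since $a_n\geq 0$, it suffices to show that the classes $L_n$ are distinct.

If they are not, then a positive power of $\tau$ fixes $L$. The lattice $L^\perp$ is negative definite, so a further power acts trivially on $\Pic Y$. That power preserves the section $E_1$, which is the only curve in its class. This is impossible for translation by a section of infinite order.
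\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
\emph{Step 1: The surface.} Let $\pi:Z\to Y$ be the double cover branched along two smooth members of $|F|$. The surface $Z$ is smooth. It is the base change of $Y\to\PP^1$ by a double cover $\PP^1\to\PP^1$, so it is rational. We have
\[
\pi_*\OO_Z=\OO_Y\oplus\OO_Y(-F).
\]
Choose very general points $q_1,q_2,q_3\in Y$, and choose one point $p_i\in Z$ over each $q_i$. Let $X$ be the blowup of $Z$ at $p_1,p_2,p_3$.

\emph{Step 2: The curves.} Discard the finitely many $n$ with $a_n<3$. Three general points of a smooth quadric span a general plane. So for each $n$ there is a unique $\Gamma_n\in|L_n|$ through $q_1,q_2,q_3$, and it is a smooth rational curve transverse to the branch curve of $\pi$. Its preimage is a double cover of $\PP^1$ branched at $2a_n$ points. It is thus a smooth irreducible curve of genus $g_n=a_n-1$, with self-intersection $4$. Let $C_n\subset X$ be its strict transform. Then $C_n^2=1$, and $g_n\to\infty$ by Lemma \ref{lem:growth}.

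\emph{Step 3: Their multiples.} Adjunction gives $K_X\cdot C_n=2g_n-3$. So $\mov(C_n)\leq2g_n-2$ by Proposition \ref{prop:RR}.

Now suppose $1\leq j<a_n/2$. Then $(jL_n-F)\cdot L_n=2j-a_n<0$, so $jL_n-F$ is not effective. Consequently
\[
H^0(Z,j\pi^*L_n)=H^0(Y,jL_n)\oplus H^0(Y,jL_n-F)=H^0(Y,jL_n).
\]
The map $\pi$ is \'etale at each $p_i$. Hence $H^0(X,jC_n)$ is the space of sections of $jL_n$ that vanish to order at least $j$ at $q_1,q_2,q_3$. This is $H^0(j\widetilde\Gamma_n)$, where $\widetilde\Gamma_n$ is the strict transform of $\Gamma_n$ in the blowup of $Y$ at $q_1,q_2,q_3$. The curve $\widetilde\Gamma_n$ is irreducible with self-intersection $-1$, so this space has dimension one. We conclude that $\mov(C_n)\geq a_n/2=(g_n+1)/2$.
\end{proof}

\end{document}
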